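\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Spin relaxation in parabolic quantum dots to all orders in the spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The phonon-induced spin relaxation time of parabolic quantum dots is derived without expanding in the spin-orbit coupling or in the magnetic field. An exact identity reduces the dipole amplitude of every transition to a spin matrix element, for any number of interacting electrons. For one electron in a circular dot with Dresselhaus coupling and a perpendicular field, this element is eliminated as well. The dipole rate then has a closed form in terms of the level splitting. We prove that this form is a lower bound on the rate at every coupling and field, and that its relative error is at most about $3\lambda^4$ away from anticrossings, where $\lambda$ is the ratio of the dot radius to the spin-orbit length. For $\lambda<1$ the error never exceeds $2\lambda^2$. The corrections due to the finite phonon wavelength are also obtained.
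\end{abstract}
\maketitle

\section{Introduction}

The spin of an electron in a semiconductor quantum dot (QD) relaxes because the spin-orbit coupling lets phonons connect the two Zeeman levels. Khaetskii and Nazarov calculated the spin relaxation time (SRT) to lowest order in this coupling.\cite{KN} Golovach {\em et al.} treated the field direction and the decoherence at the same order.\cite{GKL} Cheng, Wu and L\"u diagonalized the Hamiltonian of a parabolic QD numerically, and found that perturbation theory based on a few levels can fail by orders of magnitude.\cite{CWL} Numerical diagonalization has since been widely used.\cite{DU,SF} Bulaev and Loss described the level anticrossing by degenerate perturbation theory.\cite{BL}

Results to all orders in the coupling are known in special cases. In one dimension the coupling can be gauged away and the field treated as a perturbation.\cite{LR,Trif} Tsitsishvili {\em et al.} solved the hard-wall disk.\cite{TLG} Rashba obtained the zero-field spectrum at very strong coupling.\cite{Rashba} The work closest to ours is that of San-Jose {\em et al.}\cite{SJ} (see also Ref.~\onlinecite{GBL}). They showed that one electron in a circular parabolic QD couples to slow uniform electric fields through its spin projected on the Kramers doublet, at any coupling strength. Their theory is adiabatic and assumes a weak in-plane magnetic field, and the projected spin remains to be computed. To our knowledge no formula for the SRT of a two-dimensional parabolic QD has a proven error bound at finite coupling and finite field.

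Here we give such a formula for the model of Ref.~\onlinecite{CWL}. The first step uses the center-of-mass equations behind Kohn's theorem,\cite{Kohn} which Li {\em et al.} applied to sum rules of spin-orbit coupled gases.\cite{LMS} The second step bounds the remaining spin matrix element by correlation inequalities. These are analogues of the Simon-Lieb\cite{SL} and Lebowitz\cite{Leb} inequalities for ferromagnets, and we prove them for the QD.

The paper is arranged as follows. Section II defines the model. Section III opens with the main result, Eqs.~(\ref{main})--(\ref{Z2}), which is compared with earlier formulas in Sec.~III(A). The weak-field limit is treated in Sec.~III(B), the phonon wavelength in Sec.~III(C), and the dependence on the dot parameters in Sec.~III(D). We conclude in Sec.~IV. The inequalities are proved in the Appendices.

\section{Model and Hamiltonian}

We set $\hbar=k_B=1$ and consider $N$ electrons in a narrow [001] well of width $a$:
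\begin{equation}
H_e=\sum_{k}\Big[\frac{{\bf P}_k^2}{2m}+\frac m2(\omega_x^2x_k^2+\omega_y^2y_k^2)
+\sum_{\alpha=x,y}P_{k\alpha}\,{\bm\Lambda}_\alpha\cdot{\bm\sigma}_k
+\frac12g\mu_B{\bf B}\cdot{\bm\sigma}_k\Big]+\sum_{k<l}U({\bf r}_k-{\bf r}_l).
\label{He}
\end{equation}
Here ${\bf P}=-i\nabla+(e/c){\bf A}$, so that $[P_x,P_y]=-im\omega_c$ with $\omega_c=eB_z/(mc)$. The in-plane vectors ${\bm\Lambda}_\alpha$ describe any mixture of Rashba and linear Dresselhaus couplings.

Let $|i\rangle$ and $|f\rangle$ be exact eigenstates with $\Delta=E_i-E_f$, and write $O_{fi}=\langle f|O|i\rangle$. The golden rule gives for the sum of the upward and downward rates
\begin{equation}
\frac1{T_1}=2\pi\coth\frac{|\Delta|}{2T}\sum_{{\bf q}\nu}|M_{{\bf q}\nu}I(q_z)G({\bf Q})|^2\,\delta(|\Delta|-\omega_{{\bf q}\nu}),
\qquad G({\bf Q})=\sum_k\big(e^{i{\bf Q}\cdot{\bf r}_k}\big)_{fi}.
\label{golden}
\end{equation}
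In this equation ${\bf q}=({\bf Q},q_z)$, $M_{{\bf q}\nu}$ is the electron-phonon matrix element and $I$ is the form factor of the well. When only two levels are occupied, the SRT defined in Ref.~\onlinecite{CWL} is $\tau=2\cosh^2(\Delta/2T)\,T_1$.

For phonon wavelengths longer than the QD, $G\to i{\bf Q}\cdot{\bf R}_{fi}$ with ${\bf R}=\sum_k{\bf r}_k$. The fourfold symmetry of $|M_{{\bf q}\nu}|^2$ then gives the dipole rate
\begin{equation}
\frac1{T_1}=W(|\Delta|)\,|{\bf R}_{fi}|^2,\qquad
W(\omega)=\pi\coth\frac{\omega}{2T}\sum_{{\bf q}\nu}|M_{{\bf q}\nu}I(q_z)|^2Q^2\delta(\omega-\omega_{{\bf q}\nu}).
\label{dip}
\end{equation}
The function $W$ does not involve the spin-orbit coupling. For piezoelectric phonons at low frequency, $W\propto\omega^3\coth(\omega/2T)$.

By the {\em circular QD} we mean the case studied in Ref.~\onlinecite{CWL}: $N=1$, $\omega_x=\omega_y=\omega_0$, ${\bf B}\parallel z$ and $H_{so}=\gamma_c(-P_x\sigma_x+P_y\sigma_y)$ with $\gamma_c=\gamma(\pi/a)^2>0$. Pure Rashba coupling is unitarily equivalent to it with $g\to-g$. We define
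\begin{equation}
\Omega=\sqrt{\omega_0^2+\omega_c^2/4},\quad \omega_{1,2}=\Omega\mp\omega_c/2,\quad
\ell=(m\Omega)^{-1/2},\quad \lambda=m\gamma_c\ell,\quad \epsilon=g\mu_BB,
\end{equation}
and introduce two bosons by $x+iy=i\ell(b_1-b_2^\dagger)$ and $P_x+iP_y=m\ell(\omega_1b_1+\omega_2b_2^\dagger)$. With $n_k=b_k^\dagger b_k$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, the Hamiltonian becomes, up to a constant,
\begin{equation}
H=\omega_1n_1+\omega_2n_2+\frac\epsilon2\sigma_z-\lambda\big[(\omega_1b_1+\omega_2b_2^\dagger)\sigma_++{\rm H.c.}\big].
\label{H}
\end{equation}

It conserves $j=n_1-n_2+\sigma_z/2$. In the basis $|n_1,n_2,\sigma\rangle$ each sector is a chain with negative hopping elements. By the Perron-Frobenius theorem its lowest level $E_j$ is nondegenerate and has strictly positive amplitudes. The Zeeman doublet consists of the lowest states with $j=\pm1/2$,
\begin{equation}
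\Psi_+=\sum_{n\ge0}\big(u_n|n,n,\uparrow\rangle+v_n|n+1,n,\downarrow\rangle\big),\qquad
\Psi_-=\sum_{n\ge0}\big(u'_n|n,n,\downarrow\rangle+v'_n|n,n+1,\uparrow\rangle\big),
\label{states}
\end{equation}
with energies $E_\pm$. At an anticrossing this definition follows the lower branch. For the circular QD we take $|i\rangle=\Psi_+$ and $|f\rangle=\Psi_-$, so that $\Delta=E_+-E_-$ may have either sign.

\section{Analytical Results}

Let ${\bm\Pi}=\sum_k{\bf P}_k$ and ${\bm\Sigma}=\sum_k{\bm\sigma}_k$. Both ${\bf R}$ and ${\bm\Pi}$ commute with the interaction and the Zeeman term in Eq.~(\ref{He}). Their Heisenberg equations are
\begin{equation}
\dot R_\alpha=\Pi_\alpha/m+{\bm\Lambda}_\alpha\cdot{\bm\Sigma},\qquad
\dot\Pi_\alpha=-m\omega_\alpha^2R_\alpha+m\omega_c(\hat{\bf z}\times\dot{\bf R})_\alpha .
\end{equation}
Eliminating ${\bm\Pi}$ and using $\dot O_{fi}=-i\Delta O_{fi}$, we find
\begin{equation}
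\begin{pmatrix}\omega_x^2-\Delta^2&-i\omega_c\Delta\\ i\omega_c\Delta&\omega_y^2-\Delta^2\end{pmatrix}{\bf R}_{fi}
=-i\Delta\begin{pmatrix}{\bm\Lambda}_x\cdot{\bm\Sigma}_{fi}\\ {\bm\Lambda}_y\cdot{\bm\Sigma}_{fi}\end{pmatrix}.
\label{identity}
\end{equation}
This identity is exact for every pair of levels, every $N$ and $U$, and every coupling and field.

For the circular QD the same information is contained in
\begin{equation}
[H,b_1]=-\omega_1(b_1-\lambda\sigma_-),\qquad [H,b_2]=-\omega_2(b_2-\lambda\sigma_+).
\label{comm}
\end{equation}
With $S=(\sigma_-)_{fi}=\sum_nu_nu'_n$, these give $(\omega_1-\Delta)(b_1)_{fi}=\lambda\omega_1S$ and $(\omega_2+\Delta)(b_2^\dagger)_{fi}=\lambda\omega_2S$. All three matrix elements are strictly positive. Hence $-\omega_2<\Delta<\omega_1$ always, and
\begin{equation}
(b_1)_{fi}=\lambda_1S,\quad (b_2^\dagger)_{fi}=\lambda_2S,\qquad
\lambda_1=\frac{\lambda\omega_1}{\omega_1-\Delta},\quad \lambda_2=\frac{\lambda\omega_2}{\omega_2+\Delta}.
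\label{l12}
\end{equation}
Since $(x-iy)_{fi}=0$ by conservation of $j$,
\begin{equation}
|{\bf R}_{fi}|^2=\frac{\ell^2}2(\lambda_1-\lambda_2)^2S^2=\frac{2\gamma_c^2\Delta^2S^2}{(\omega_1-\Delta)^2(\omega_2+\Delta)^2}.
\label{R}
\end{equation}

It remains to determine $S$. We put $Z=S^2(1+\lambda_1^2+\lambda_2^2)$, so that the dipole rate reads
\begin{equation}
\frac1{T_1}=Z\,\frac{2\gamma_c^2\Delta^2\,W(|\Delta|)}
{(\omega_1-\Delta)^2(\omega_2+\Delta)^2+\lambda^2\omega_1^2(\omega_2+\Delta)^2+\lambda^2\omega_2^2(\omega_1-\Delta)^2}.
\label{main}
\end{equation}
Our main result is that, {\em for every coupling, field and $g$ factor},
\begin{equation}
1\le Z\le1+3\lambda_1^2\lambda_2^2 ,
\label{Z1}
\end{equation}
and that, for every field and $g$ factor,
\begin{equation}
Z\le1+2\lambda^2\qquad\mbox{if }\lambda<1 .
\label{Z2}
\end{equation}
The lower bound is proved in Appendix A and the upper bounds in Appendix B.

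Equation (\ref{main}) with $Z=1$ therefore gives the SRT with a known error and without any wave function. Besides the parameters of the QD it needs only the splitting $\Delta$, which is measured in spin resonance. Away from anticrossings $\lambda_{1,2}\approx\lambda$, and the error is at most about $3\lambda^4$.

As an example we take GaAs with $m=0.067m_0$, $g=-0.44$, $\gamma=27.5$~eV\,\AA$^3$ and $a=5$~nm in a weak field. The diameters $d=\sqrt{\pi/(m\omega_0)}=20$ and 60~nm are the extremes considered in Ref.~\onlinecite{CWL}. They correspond to $\lambda^2=0.012$ and $0.104$, and Eq.~(\ref{Z1}) fixes the dipole rate to within 0.05\% and 3.3\%, respectively.

\subsection{Comparison with previous works}

Lowest-order theory\cite{KN,BL} follows from Eq.~(\ref{R}) by setting $S=1$ and $\Delta=\epsilon$. Away from anticrossings the first replacement costs only a relative error of order $\lambda^2$. The second is much more serious. Second-order perturbation theory in Eq.~(\ref{H}) gives
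\begin{equation}
\Delta=\epsilon-\frac{\lambda^2\omega_1^2}{\omega_1-\epsilon}+\frac{\lambda^2\omega_2^2}{\omega_2+\epsilon}+O(\lambda^4B)
\approx\epsilon+\lambda^2\omega_c ,
\label{Delta}
\end{equation}
and $\omega_c/|\epsilon|\approx68$ in GaAs.

This accounts for the failures found in Ref.~\onlinecite{CWL}. A four-level basis retains only one of $\lambda_1$ and $\lambda_2$, which nearly cancel in Eq.~(\ref{R}). At a given splitting it overestimates the weak-field rate by a factor of about $(\omega_0/2\Delta)^2$. The six-level perturbative amplitude retains both, but is proportional to $\epsilon$ instead of $\Delta$. Even with the correct phonon energy its rate is thus wrong by a factor of about $(\epsilon/\Delta)^2$.

The lowest-order rate diverges at $\epsilon=\omega_1$ and at $\epsilon=-\omega_2$, where Ref.~\onlinecite{BL} turns to degenerate perturbation theory. Equation (\ref{main}) passes through these points unchanged, with its error controlled by Eq.~(\ref{Z2}). Finally, the adiabatic coupling of Ref.~\onlinecite{SJ} corresponds to Eq.~(\ref{identity}) with $N=1$, $\omega_x=\omega_y$, $\omega_c=0$ and $|\Delta|\ll\omega_0$.

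\subsection{SRT of a Kramers doublet in a weak field}

We return to the general Hamiltonian (\ref{He}). Let $N$ be odd and let the ground level at $B=0$ be a single Kramers doublet, with Pauli matrices ${\bf s}$. To first order in ${\bf B}=B{\bf n}$ its Hamiltonian is $\frac12\mu_B{\bf s}\cdot\hat g{\bf B}$, where $\hat g$ is the exact $g$ matrix. We assume $\Delta=\mu_BB|\hat g{\bf n}|\ne0$.

An in-plane field enters Eq.~(\ref{He}) only through the Zeeman term. The projection of ${\bm\Lambda}_\alpha\cdot{\bm\Sigma}$ on the doublet is therefore ${\bf s}\cdot\hat g{\bm\Lambda}_\alpha/g$. Its off-diagonal element has the modulus $|\hat g{\bm\Lambda}_\alpha\times\hat g{\bf n}|/|g\,\hat g{\bf n}|$. Equations (\ref{dip}) and (\ref{identity}) then give, to leading order in $B$,
\begin{equation}
\frac1{T_1}=W(\Delta)\Big(\frac{\mu_BB}{g}\Big)^2\sum_{\alpha=x,y}\frac{|\hat g{\bm\Lambda}_\alpha\times\hat g{\bf n}|^2}{\omega_\alpha^4}.
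\label{weak}
\end{equation}

No dipole assumption is needed here. The higher multipoles are even under time reversal, so their off-diagonal elements in the doublet vanish at $B=0$. They contribute $O(Q^2B)$ to $G$, against $O(QB)$ from the dipole, and $Q=O(B)$.

The right-hand side of Eq.~(\ref{weak}) depends on $\hat g$ only through the measurable tensor $\hat g^T\hat g$. This tensor thus contains all effects of the interaction and of the higher orders in the coupling. Equation (\ref{weak}) extends the one-phonon result implied by Ref.~\onlinecite{SJ} to interacting electrons, elliptic dots and tilted fields.

For the circular QD at $B\to0$, $|g|S$ is the in-plane $g$ factor, and $S$ is a reduction factor of the kind introduced by Ham for the Jahn-Teller problem.\cite{Ham} Appendix C shows that
\begin{equation}
\tfrac12<S<1,\qquad S\le\tfrac12+\sqrt2/\lambda .
\label{half}
\end{equation}
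However strong the coupling, the weak-field rate therefore lies between $1/4$ and 1 times $2\gamma_c^2\Delta^2W/\omega_0^4$. Both constants are optimal, being approached for $\lambda\to\infty$ and $\lambda\to0$.

\subsection{Phonon wavelength dependence of the SRT}

For the circular QD, $|G|$ does not depend on the direction of ${\bf Q}$. Taking ${\bf Q}\parallel y$ and $\kappa=Q\ell/2$, we define $\eta$ by
\begin{equation}
G=i\big[\kappa e^{-\kappa^2}(\lambda_1-\lambda_2)S+\eta\big].
\label{G}
\end{equation}
The first term is the exact dipole amplitude times a Gaussian. Appendix D gives two results for the remainder. For $\lambda<1$, at all fields and all wavelengths,
\begin{equation}
|\eta|<6\lambda^2 .
\label{eta1}
\end{equation}
This is useful at and beyond an anticrossing, where $(\lambda_1-\lambda_2)S$ is of order unity. Below the anticrossing, that is for $-\omega_2<\epsilon<\omega_1$, one has for small $\lambda$
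\begin{equation}
\eta=\frac{4\lambda^3\Omega\omega_0^2(\epsilon-\omega_c)}{D(8\Omega^2+D)}\,\kappa^3e^{-\kappa^2}
+O\big(\lambda^5B\min(\kappa^3,1)\big),\qquad D=(\omega_1-\epsilon)(\omega_2+\epsilon).
\label{eta2}
\end{equation}
The error is uniform in $\kappa$ and on closed field intervals in this range, including $B\to0$.

Inserting Eq.~(\ref{G}) into Eq.~(\ref{golden}) gives the SRT beyond the dipole approximation. For $|\epsilon|,\omega_c\ll\omega_0$ this amounts to replacing the factor $\Delta^2$ of Eq.~(\ref{main}), inside the phonon sum, by
$e^{-2\kappa^2}[\Delta+\frac29\lambda^2\kappa^2(\epsilon-\omega_c)]^2$.

\subsection{Magnetic field, temperature and size dependence of the SRT}

Consider piezoelectric scattering in a weak field, with $\lambda\ll1$ and $|\Delta|\ll T\ll\omega_0$. Since $\omega_0\propto d^{-2}$, $\gamma_c\propto a^{-2}$ and $\lambda\propto d/a^2$, Eqs.~(\ref{main}) and (\ref{Delta}) give for GaAs
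\begin{equation}
\frac1{T_1}\propto TB^4\,\frac{d^8}{a^4}\Big(1-\frac{\lambda^2}{\lambda_c^2}\Big)^4,\qquad
\lambda_c^2\approx\frac{|g|m}{2m_0}\approx0.015 .
\end{equation}
For $\lambda\gg\lambda_c$ the rate grows as $d^{16}/a^{20}$. A very steep decrease of the SRT with the diameter, such as that reported in Ref.~\onlinecite{CWL}, thus arises already within the lowest doublet.

The two-level SRT is not monotonic in $d$ or $a$, however. At $\lambda=\lambda_c$, or $d\approx22$~nm in the example above, the splitting changes sign. Such sign changes are known.\cite{TLG,DUg} Equation (\ref{R}) shows that the dipole moment vanishes at exactly the same point, to all orders and also at finite field. The one-phonon rate therefore vanishes there as $\Delta^4$, whereas the perturbative amplitude would give $\Delta^2$.

\section{Conclusions}

We have obtained the SRT of the Zeeman doublet of a circular parabolic QD in closed form, Eq.~(\ref{main}), with two-sided bounds that hold at all couplings and fields. The formula shows that the perturbation method fails mainly by using the bare Zeeman energy in the transition amplitude. For interacting electrons in an elliptic QD the dipole amplitude obeys the exact identity (\ref{identity}), and the weak-field SRT is fixed by the $g$ tensor.

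The results assume parabolic confinement, a coupling linear in momentum and one-phonon scattering. The bounds (\ref{Z1}) are far apart for $\lambda\gtrsim1$, where we have a uniform estimate only in weak fields. We have not evaluated the sum over many levels that is needed at temperatures comparable to the level spacing.

\appendix

\section{The lower bound on $Z$}

Let $|0\rangle=|0,0,\downarrow\rangle$. For imaginary times $L>t_1>\dots>t_r>-L$ define
\begin{equation}
\langle O_1(t_1)\cdots O_r(t_r)\rangle=\langle0|e^{-(L-t_1)H}O_1e^{-(t_1-t_2)H}\cdots O_re^{-(t_r+L)H}|0\rangle ,
\end{equation}
and $\langle1\rangle=\langle0|e^{-2LH}|0\rangle$. We expand in the coupling term of Eq.~(\ref{H}) and apply Wick's theorem to the bosons. The series converges for all $\lambda$, because its term of order $2n$ is bounded by $C^n(2n+1)!!/(2n)!$ for the averages used below.

Each diagram consists of a spin history $\sigma(t)=\pm1$, with $\sigma(\pm L)=-1$, and of boson lines. The spin flips at the vertices and at the inserted operators $\sigma_\pm$. A line of type 1 runs from a downward flip to a later upward flip, and a line of type 2 from an upward flip to a later downward flip. An inserted $b_k^\dagger$ starts a line and an inserted $b_k$ ends one. The weight is the product of $\exp[-\frac\epsilon2\int\sigma\,dt]$, a factor $e^{-\omega_ks}$ for each line of duration $s$, and a factor $\lambda\omega_k\,dt$ for each vertex. All weights are positive, and every vertex conserves $j$.

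We claim that for $0<t<L$
\begin{equation}
\langle\sigma_-(t)\sigma_+(-t)\rangle\langle1\rangle\le
\sum_{O=\sigma_-,\,b_1,\,b_2^\dagger}\langle\sigma_-(t)O^\dagger(0)\rangle\langle O(0)\sigma_+(-t)\rangle .
\label{SLineq}
\end{equation}
The proof exchanges a path between two diagrams, as is done for dimers and random currents.\cite{switch}

The left-hand side is a sum over pairs of diagrams I and II, with both insertions in I. Except on a set of measure zero, all flips occur at distinct nonzero times. Call a maximal time interval on which the two spin histories differ a {\em segment}. The histories agree at $\pm L$, so every flip is an end of exactly one segment. Every flip other than the two inserted ones is also an end of exactly one line. The segments and lines therefore form closed loops and one open path, which joins the insertions at $-t$ and $t$.

Follow this path from $-t$ until it first reaches time 0. On this part, interchange the two spin values along each segment, and move each line to the other diagram. Each flip on this part then occurs in the other history, with the same direction and the same line attached. The lines and the sum $\sigma_{\rm I}+\sigma_{\rm II}$ are unchanged, and so is the product of the weights.

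If the path reaches time 0 along a segment, the two histories acquire opposite flips there. If it does so along a line, the line is cut into two halves, one in each diagram. In both cases II now contains $\sigma_+(-t)$ and one operator $O(0)$, while I contains $O^\dagger(0)$ and $\sigma_-(t)$. Diagram II begins and ends in $|0\rangle$, so $O$ must lower $j$ by one. Hence $O$ is $\sigma_-$, $b_1$ or $b_2^\dagger$, and the new pair occurs on the right-hand side of Eq.~(\ref{SLineq}).

The map is injective. Indeed, after the two halves at time 0 are rejoined, the new pair has the same segments and lines as the old one, so the path can be identified and the exchange undone. All other terms on the right-hand side are positive, which proves Eq.~(\ref{SLineq}).

Now divide by $\langle1\rangle^2$ and let $L\to\infty$. The state $|0\rangle$ has $j=-1/2$ and $u'_0>0$, so the averages become expectation values in $\Psi_-$. For $t\to\infty$ the intermediate state $\Psi_+$ dominates, and the coefficients of $e^{-2t\Delta}$ satisfy
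\begin{equation}
S^2\le S^2\big[S^2+(b_1)_{fi}^2+(b_2^\dagger)_{fi}^2\big]=S^2Z .
\end{equation}
Since $S>0$, we have $Z\ge1$.

The same construction gives an inequality for the levels. Put four insertions into I, at $t_1>t_2>t_3>t_4$, and exchange the whole open path that starts at $t_4$. Conservation of $j$ in II requires its other end to be a $\sigma_-$. Thus
\begin{equation}
\langle\sigma_-(t_1)\sigma_-(t_2)\sigma_+(t_3)\sigma_+(t_4)\rangle\langle1\rangle\le
\langle\sigma_-(t_1)\sigma_+(t_3)\rangle\langle\sigma_-(t_2)\sigma_+(t_4)\rangle
+\langle\sigma_-(t_2)\sigma_+(t_3)\rangle\langle\sigma_-(t_1)\sigma_+(t_4)\rangle .
\end{equation}
Take $t_2=-t_3=t$ and $t_1=-t_4=t+s$ with fixed $s>0$, and pass to the same limits. The vector $\sigma_+e^{-sH}\sigma_+\Psi_-$ is nonzero and has nonnegative amplitudes, so it overlaps the lowest state with $j=3/2$. The left-hand side therefore behaves as $e^{-2t(E_{3/2}-E_-)}$, and the right-hand side as $e^{-4t\Delta}$. This gives the first of the inequalities
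\begin{equation}
E_{3/2}-E_+\ge\Delta,\qquad E_{-3/2}-E_-\ge-\Delta .
\label{convex}
\end{equation}
The second follows from the {\em mirror map} $1\leftrightarrow2$, $\uparrow\leftrightarrow\downarrow$, $\epsilon\to-\epsilon$. This map preserves the form of Eq.~(\ref{H}) and reverses $j$ and $\Delta$.

\section{The upper bounds on $Z$}

For an eigenstate $\Psi$ of energy $E$, Eq.~(\ref{comm}) gives the pull-through formulas familiar from field theory,
\begin{equation}
(H-E+\omega_1)b_1\Psi=\lambda\omega_1\sigma_-\Psi,\qquad (H-E+\omega_2)b_2\Psi=\lambda\omega_2\sigma_+\Psi .
\label{pull}
\end{equation}
Let $w=\sum v_n^2$ and $w'=\sum v_n'^2$, and let $\langle\cdots\rangle_\pm$ denote averages in $\Psi_\pm$. The vectors $b_1\Psi_+$, $b_2\Psi_-$, $b_2\Psi_+$ and $b_1\Psi_-$ have $j=-\frac12,\frac12,\frac32$ and $-\frac32$. Using $H\ge E_j$ in each sector, together with Eq.~(\ref{convex}), we obtain
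\begin{equation}
\langle n_1\rangle_+\le\lambda_1^2(1-w),\quad \langle n_2\rangle_-\le\lambda_2^2(1-w'),\quad
\langle n_2\rangle_+\le\lambda_2^2w,\quad \langle n_1\rangle_-\le\lambda_1^2w' .
\label{occ}
\end{equation}
By Eq.~(\ref{states}), $\langle n_1\rangle_+=w+\langle n_2\rangle_+$ and $\langle n_2\rangle_-=w'+\langle n_1\rangle_-$. Hence
\begin{equation}
w\le\frac{\lambda_1^2}{1+\lambda_1^2},\qquad w'\le\frac{\lambda_2^2}{1+\lambda_2^2}.
\label{w}
\end{equation}
The Cauchy-Schwarz inequality gives $S^2\le(1-w)(1-w')$, $(b_1)_{fi}^2\le\langle n_1\rangle_+$ and $(b_2^\dagger)_{fi}^2\le\langle n_2\rangle_-$. Their sum is
\begin{equation}
Z\le1+ww'+\langle n_2\rangle_++\langle n_1\rangle_- .
\label{Zsum}
\end{equation}
Each of the last three terms is at most $\lambda_1^2\lambda_2^2$, which completes the proof of Eq.~(\ref{Z1}).

Now let $\lambda<1$. For a ground state $\Psi$ of $H$, Eq.~(\ref{pull}) gives $\langle n_1+n_2\rangle\le\lambda^2(\|\sigma_-\Psi\|^2+\|\sigma_+\Psi\|^2)=\lambda^2<1$. All states with $|j|\ge3/2$ have $n_1+n_2\ge1$, so the lower of $\Psi_\pm$ is a ground state. By the mirror map we may assume $\Delta\ge0$. Then $\lambda_2\le\lambda$ and $H\ge E_-$, and Eqs.~(\ref{pull})--(\ref{w}) give
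\begin{equation}
\langle n_2\rangle_+\le\lambda^2w,\qquad \langle n_1\rangle_-\le\lambda^2w',\qquad
\min(w,w')\le\frac{\lambda^2}{1+\lambda^2}.
\label{small}
\end{equation}
Equation (\ref{Zsum}) now yields $Z-1\le\lambda^2+(1+\lambda^2)\min(w,w')\le2\lambda^2$, which is Eq.~(\ref{Z2}).

\section{The bounds on $S$ at zero field}

At $B=0$ we have $u'_n=u_n$, so $S$ is the spin-up weight of $\Psi_+$. In polar momentum coordinates $(p,\theta)$, a state of given $j$ has the components $\phi(p)e^{-i(j-1/2)\theta}$ and $\chi(p)e^{-i(j+1/2)\theta}$. We normalize it by $\int(\phi^2+\chi^2)p\,dp=1$. Its energy, including the zero-point term, is
\begin{equation}
{\cal E}=\int_0^\infty p\,dp\Big\{\frac{m\omega_0^2}{2}\Big[\phi'^2+\chi'^2+\frac{(j-\frac12)^2\phi^2+(j+\frac12)^2\chi^2}{p^2}\Big]
+\frac{p^2}{2m}(\phi^2+\chi^2)-2\gamma_cp\,\phi\chi\Big\}.
\end{equation}
This increases with $j\ge1/2$, and the sectors $\pm j$ are degenerate. Hence $\Psi_\pm$ are the ground states.

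For $j=1/2$ the minimizer has $\phi,\chi\ge0$, and neither vanishes identically. Replacing $(\phi,\chi)$ by $(\max(\phi,\chi),\min(\phi,\chi))$ changes only the term $\chi^2/p^2$, and lowers it if $\chi>\phi$ anywhere. Thus $\phi\ge\chi$. The two Euler-Lagrange equations differ by this same term, which excludes $\phi\equiv\chi$. Therefore $1/2<S<1$.

The oscillator ground state multiplied by $e^{im\gamma_cx}$, with spin along $x$, has energy $\omega_0-m\gamma_c^2/2$. Dropping the nonnegative square bracket in ${\cal E}$, we get
\begin{equation}
\omega_0\ge{\cal E}+\frac{m\gamma_c^2}2\ge\int_0^\infty\frac{p\,dp}{4m}\big[(p-m\gamma_c)^2(\phi+\chi)^2+(p+m\gamma_c)^2(\phi-\chi)^2\big]
\ge\frac{m\gamma_c^2}4\|\phi-\chi\|^2 .
\end{equation}
So $\|\phi-\chi\|\le2/\lambda$, and $2S-1\le\|\phi-\chi\|\,\|\phi+\chi\|\le2\sqrt2/\lambda$. This proves Eq.~(\ref{half}).

\section{The expression of $\eta$}

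We have $Qy=\kappa X$ with $X=b_1+b_1^\dagger-b_2-b_2^\dagger$. Even powers of $X$ do not connect $\Psi_+$ and $\Psi_-$, and $X_{fi}=(\lambda_1-\lambda_2)S$. Hence $\eta=F_{fi}$ with $F=\sin\kappa X-\kappa e^{-\kappa^2}X$.

To prove Eq.~(\ref{eta1}), regard $u,v,u',v'$ as orbital vectors, and let the subscript $\perp$ denote their parts with $n\ge1$. Equation (\ref{small}) gives
\begin{equation}
\|u_\perp\|\le\|b_1u\|\le\lambda\sqrt w,\qquad \|u'_\perp\|\le\lambda\sqrt{w'},\qquad
\|b_1v_\perp\|\le\lambda\sqrt{2w},\qquad \sqrt{ww'}\le\lambda .
\end{equation}
Equation (\ref{comm}) also gives $(H-E_++2\omega_1)b_1^2\Psi_+=2\lambda\omega_1\sigma_-b_1\Psi_+$. The operator on the left exceeds $\omega_1$, because $H\ge\min(E_+,E_-)$ and $\Delta<\omega_1$. Thus $\sqrt2\|v_\perp\|\le\|b_1^2\Psi_+\|\le2\lambda\|b_1u\|\le2\lambda^2$. The same bound holds for $v'_\perp$ by the mirror map.

Put $C=u'_0v_0-u_0v'_0$. Since $\|\sin\kappa X\|\le1$,
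\begin{equation}
\big|(\sin\kappa X)_{fi}-\kappa e^{-\kappa^2}C\big|\le\|u'_\perp\|\sqrt w+\|u_\perp\|\sqrt{w'}+\|v_\perp\|+\|v'_\perp\|\le(2+2\sqrt2)\lambda^2 .
\end{equation}
Moreover, $(b_1)_{fi}-u'_0v_0=\langle u'_\perp|b_1v_\perp\rangle+\langle v'|b_1u\rangle$ lies between 0 and $(1+\sqrt2)\lambda^2$. So does $(b_2^\dagger)_{fi}-u_0v'_0$, and hence $|X_{fi}-C|\le(1+\sqrt2)\lambda^2$. With $\kappa e^{-\kappa^2}<0.43$, the two estimates add up to $|\eta|<6\lambda^2$.

To prove Eq.~(\ref{eta2}), note that $F$ is odd under $1\leftrightarrow2$. Therefore
\begin{equation}
\eta=\sum_{k,n}(u'_kv_n-u_kv'_n)F_{kn},\qquad F_{kn}=\langle k,k|F|n+1,n\rangle ,
\label{series}
\end{equation}
where $F_{00}=0$ and $F_{10}=\sqrt2F_{01}=\kappa^3e^{-\kappa^2}$.

We treat $\lambda$ and $B$ as independent variables. For $-\omega_2<\epsilon<\omega_1$ the lowest level of each of the two sectors is isolated at $\lambda=0$. The perturbations are bounded relative to $n_1+n_2$, so $\Psi_\pm$ and $(1+X^2)\Psi_\pm$ are analytic in $\lambda$ and $B$ near $\lambda=0$.\cite{Kato} In addition, $|F|\le{\rm const}\times\min(\kappa^3,1)(1+X^2)^2$. Hence $\eta/\min(\kappa^3,1)$ is analytic and bounded uniformly in $\kappa$. It is odd in $\lambda$, since $\lambda\to-\lambda$ reverses $v$ and $v'$. It is odd in $B$, since $B\to-B$ interchanges the primed and unprimed amplitudes. The remainder after the $\lambda^3$ term therefore has the form stated in Eq.~(\ref{eta2}).

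Finally, $u_n=O(\lambda^{2n})$ and $v_n=O(\lambda^{2n+1})$. To leading order
\begin{equation}
u_0=1,\qquad v_0=\frac{\lambda\omega_1}{\omega_1-\epsilon},\qquad u_1=\frac{\lambda\omega_2v_0}{2\Omega},\qquad
v_1=\frac{\sqrt2\lambda\omega_1u_1}{2\Omega+\omega_1-\epsilon},
\end{equation}
and the primed amplitudes follow from the mirror map. Using $\omega_1\omega_2=\omega_0^2$, we find
\begin{equation}
u'_1v_0+\frac{v_1}{\sqrt2}=\frac{2\lambda^3\omega_0^2}{D}\,\frac{\omega_1}{2\Omega+\omega_1-\epsilon}.
\end{equation}
Subtracting the mirror image of this expression and inserting the difference into Eq.~(\ref{series}) gives Eq.~(\ref{eta2}).

\begin{thebibliography}{99}
\bibitem{KN} A. V. Khaetskii and Yu. V. Nazarov, Phys. Rev. B {\bf 64}, 125316 (2001).
\bibitem{GKL} V. N. Golovach, A. Khaetskii, and D. Loss, Phys. Rev. Lett. {\bf 93}, 016601 (2004).
\bibitem{CWL} J. L. Cheng, M. W. Wu, and C. L\"u, Phys. Rev. B {\bf 69}, 115318 (2004).
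\bibitem{DU} C. F. Destefani and S. E. Ulloa, Phys. Rev. B {\bf 72}, 115326 (2005).
\bibitem{SF} P. Stano and J. Fabian, Phys. Rev. Lett. {\bf 96}, 186602 (2006).
\bibitem{BL} D. V. Bulaev and D. Loss, Phys. Rev. B {\bf 71}, 205324 (2005). Our sign conventions agree with this paper.
\bibitem{LR} L. S. Levitov and E. I. Rashba, Phys. Rev. B {\bf 67}, 115324 (2003).
\bibitem{Trif} M. Trif, V. N. Golovach, and D. Loss, Phys. Rev. B {\bf 77}, 045434 (2008).
\bibitem{TLG} E. Tsitsishvili, G. S. Lozano, and A. O. Gogolin, Phys. Rev. B {\bf 70}, 115316 (2004).
\bibitem{Rashba} E. I. Rashba, Phys. Rev. B {\bf 86}, 125319 (2012).
\bibitem{SJ} P. San-Jose, B. Scharfenberger, G. Sch\"on, A. Shnirman, and G. Zar\'and, Phys. Rev. B {\bf 77}, 045305 (2008).
\bibitem{GBL} V. N. Golovach, M. Borhani, and D. Loss, Phys. Rev. A {\bf 81}, 022315 (2010).
\bibitem{Kohn} W. Kohn, Phys. Rev. {\bf 123}, 1242 (1961).
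\bibitem{LMS} Y. Li, G. I. Martone, and S. Stringari, EPL {\bf 99}, 56008 (2012).
\bibitem{SL} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, {\em ibid.} {\bf 77}, 127 (1980).
\bibitem{Leb} J. L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974).
\bibitem{Ham} F. S. Ham, Phys. Rev. {\bf 166}, 307 (1968), where the limiting values 1 and $1/2$ appear.
\bibitem{DUg} C. F. Destefani and S. E. Ulloa, Phys. Rev. B {\bf 71}, 161303(R) (2005).
\bibitem{switch} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972); M. Aizenman, {\em ibid.} {\bf 86}, 1 (1982).
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~VII.
\end{thebibliography}

\end{document}
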